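\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{warning}[thm]{Warning}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CO}{\mathcal O}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}
\newcommand{\CV}{\mathcal V}
\newcommand{\M}{\mathfrak M}
\newcommand{\bH}{\mathbf H}
\newcommand{\Ha}{\mathbf H^{\mathrm{aff}}}
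\newcommand{\K}{\mathsf K}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\tilde s}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Res}{Res}

\title[Orbifold K-theory and Hecke algebras of type $G(r,p,n)$]{Orbifold K-theory of the Gieseker variety and the cyclotomic Hecke algebra of type $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gieseker varieties and centers of Hecke algebras}
Let $\G(n,r)$ be the Gieseker variety, which parametrizes framed torsion-free sheaves on $\mathbb P^2$ of rank $r$ with $c_2=n$. Its equivariant cohomology is the center of a degenerate cyclotomic Hecke algebra \cite{Vas01,SVV17,KS25}. Krylov, Paegelow and Shlykov \cite{KPS26} found the multiplicative version: the equivariant $K$-theory of $\G(n,r)$ is the algebra of symmetric polynomials in the Jucys--Murphy elements of the Hecke algebra $\bH_{n,r}$ of the group $G(r,1,n)$. Hu, Mathas, Shi and Webster \cite{HMSW26} then proved that for $q\neq1$ this is the whole center, extending the theorem of Francis and Graham \cite{FG06} for $r=1$. As a result, the center of every block is the cohomology ring of a quiver variety.

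\subsection{The groups $G(r,p,n)$}
With $34$ exceptions, the irreducible complex reflection groups belong to the family $G(r,p,n)$, where $p$ divides $r$. The results above concern $p=1$, so they leave out, for example, the Weyl groups of type $D$. For $p>1$ a Specht module may split on restriction to the Hecke algebra of $G(r,p,n)$. Symmetric polynomials cannot distinguish its summands, so they need not generate the center even generically. We show that the geometric description survives if the Gieseker variety is replaced by an orbifold. The missing central elements are its twisted sectors.

\subsection{Main result}
Write $r=pd$, let $\Gamma\subset\C^\times$ be the group of $p$-th roots of unity, and put
\[
\CR=\Z[1/p,e^{2\pi i/p}][q^{\pm1},(q-1)^{-1},Q_1^{\pm1},\dots,Q_d^{\pm1}].
\]
Let $\bH$ be the algebra $\bH_{n,r}$ over $\CR$ with cyclotomic parameters $\gamma Q_i$, where $\gamma\in\Gamma$ and $1\le i\le d$. The group $\Gamma$ acts on $\bH$ by rescaling the Jucys--Murphy elements, and $\bH^\Gamma$ is the Hecke algebra of $G(r,p,n)$ \cite{Ari95}. It also acts on $\G=\G(n,r)$ by permuting the framing. In Section \ref{ss:stringy} we define the equivariant stringy $K$-theory $\bigoplus_{g\in\Gamma}\K(\G^g)$ of this action. Its $\Gamma$-invariant part is the orbifold $K$-theory $\K_{\mathrm{orb}}([\G/\Gamma])$.

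\begin{ithm}[Theorem \ref{thm:main}]\label{thm:A}
The stringy $K$-theory of $(\G,\Gamma)$ is isomorphic, as an $\CR$-algebra with an action of $\Gamma$, to the centralizer of $\bH^\Gamma$ in $\bH$. In particular,
\[
\K_{\mathrm{orb}}([\G/\Gamma])\simeq Z(\bH^\Gamma).
\]
Both statements remain true after an arbitrary base change.
\end{ithm}

\begin{warning}
Our product is that of Jarvis, Kaufmann and Kimura \cite{JKK07} twisted by a determinant line bundle, as in the level structures of \cite{RZ18}. The twist disappears in Theorem \ref{thm:B}. Note also that $p$ and $q-1$ are inverted. For $n=2$ and $p$ even, $\bH^\Gamma$ gives the same parameter $q$ to both classes of non-diagonal reflections.
\end{warning}

\subsection{Relation to twisted centers}
For Weyl groups, Geck and Rouquier \cite{GR97} constructed a basis of the center. For $G(r,p,n)$, Hu and Wang \cite{HW24} studied the semisimple case and pointed out that the problem comes down to the twisted centers
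\[
Z_g=\{z\in\bH\mid hz=z\sigma_g(h)\text{ for all }h\in\bH\},
\]
where $\sigma_g$ is the action of $g\in\Gamma$. If $g$ has order $k$, we identify both $Z_g$ and $\K(\G^g)$ with the $K$-theory of $\G(n/k,r/k)$ at the parameter $q^k$.

On the algebraic side this rests on an identity between twisted and ordinary characters. It is a form of the bitrace computation of Halverson and Ram \cite{HR98}, and it resembles automorphic induction \cite{HH95}. We lift the identity to cocenters, which is what gives base change. Since $q^k$ can equal $1$, the theorem of \cite{HMSW26} is not sufficient, and we also prove a duality that holds at $q=1$ (Theorem \ref{thm:pairing}). Finally, the two products agree because Schur elements are square roots of Euler classes.

\subsection{Corollaries of the main result}
Specialize the parameters to complex numbers with $q\neq1$. They define an automorphism of $\G$, whose fixed locus $\M$ is a disjoint union of products of quiver varieties of finite or affine type $A$. The group $\Gamma$ acts on $\M$.

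\begin{ithm}[Theorem \ref{thm:CR}]\label{thm:B}
The center of the specialized Hecke algebra of $G(r,p,n)$ is isomorphic to the Chen--Ruan cohomology ring of $[\M/\Gamma]$. Each $\Gamma$-orbit of components of positive dimension corresponds to one block.
\end{ithm}

By \cite[Corollary 5.18]{GGOR03}, this ring is also the center of the corresponding category $\CO$ of the rational Cherednik algebra. For $r=p=2$ we obtain the following type $D$ analog of the theorem of Francis and Graham.

\begin{icor}[Corollary \ref{cor:D}]
Suppose that $2$, $q$ and $q-1$ are invertible. The center of the Iwahori--Hecke algebra of type $D_n$ is generated by the symmetric Laurent polynomials of even degree in the Jucys--Murphy elements and, if $n$ is even, one further element. That element corresponds to the structure sheaf of the twisted sector.
\end{icor}

\subsection{The conical parameter}
Scaling the symplectic form deforms the equivariant $K$-theory of $\G(n,r)$. It is asked in \cite[Section 3]{KPS26} what this deformation means for the Hecke algebra. We rule out the most direct answer.

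\begin{ithm}[Theorem \ref{thm:hbar}]
This deformation is the center of a flat deformation of $\bH_{n,r}$ if and only if $n=1$ or $(n,r)=(2,1)$.
\end{ithm}

\subsection{Structure of the paper}
Section \ref{s:prelim} contains the definitions and the results that we quote. Section \ref{s:pairing} concerns the ordinary cocenter, including the value $q=1$. In Section \ref{s:twisted} we compute the twisted sectors on both sides and prove Theorem \ref{thm:A}. The other results are proved in Section \ref{s:app}.

\section{Preliminaries}\label{s:prelim}

\subsection{Gieseker space}
Fix vector spaces $V$ and $W$ of dimensions $n$ and $r$. The variety $\G(n,r)$ is the quotient by $\GL(V)$ of the set of stable solutions of the ADHM equation, with framing space $W$. It is acted on by $\GL_2\times\GL(W)$, and $V$ descends to the tautological bundle $\CV$. The scalars of $\GL(W)$ act trivially on $\G(n,r)$ and on the bundle
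\[
F=\Hom(W,\CV).
\]
Let $\T\subset\mathrm{SL}_2$ and $\T_r\subset\GL(W)$ be the diagonal tori. The representation ring of $\T\times\T_r$ is $\CS=\Z[q^{\pm1},Q_1^{\pm1},\dots,Q_r^{\pm1}]$.

Let $\CP=\CP^r_n$ be the set of $r$-multipartitions of $n$. The \emph{content} of the box in row $a$ and column $b$ of the $i$-th component is $q^{b-a}Q_i$. We write $y\in\la$ when $y$ runs over the contents of $\la$, with multiplicities. These contents determine $\la$. Let $\CJ\subset\CS^{\CP}$ be the algebra of functions on $\CP$ given by symmetric Laurent polynomials in the contents. We use the following facts, for which see \cite{NY05} and \cite[Sections 2, 3]{KPS26}.

\begin{enumerate}
\item[(G1)] The fixed points of $\T\times\T_r$ are indexed by $\CP$. The fiber of $\CV$ at $\la$ is $V_\la=\sum_{y\in\la}y$. As a representation of the stabilizer of $\la$ in $\T\times\GL(W)$, the tangent space is
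\[
T_\la=V_\la W^*+V_\la^*W+(q+q^{-1}-2)V_\la V_\la^*.
\]
\item[(G2)] The fixed locus of a semisimple element of $\GL(W)$ is $\bigsqcup\prod_j\G(n_j,r_j)$. Here the factors are framed by its eigenspaces and $\sum n_j=n$.
\item[(G3)] The variety $\G(n,r)$ is paved by cells indexed by $\CP$, each isomorphic to a representation of $\T\times\T_r$. The structure sheaves of their closures form an $\CS$-basis of $K_{\T\times\T_r}(\G(n,r))$. Restriction to the fixed points embeds this ring in $\CS^\CP$. The image contains $\CJ$, and the two agree after tensoring with $\C$.
\end{enumerate}

\subsection{Stringy K-theory}\label{ss:stringy}
Let $r=pd$ and $W=\bigoplus_{\gamma\in\Gamma}W_\gamma$, with $W_\gamma=\C^d$. An element $g\in\Gamma$ acts by the identity maps $W_\gamma\to W_{g\gamma}$. Let $\kappa\in\GL(W)$ act on $W_\gamma$ by $\gamma$, and let $\T_d$ act in the same way on every $W_\gamma$. The element $\kappa$ commutes with $\Gamma$ up to scalars. Hence the actions of $\Gamma$ and of
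\[
D=\langle\kappa\rangle\times\T\times\T_d
\]
commute on $\G=\G(n,r)$, on its tangent bundle $T$, and on $F$.

Evaluating characters at $\kappa t$, where $t$ is the generic point of $\T\times\T_d$, gives a homomorphism $R(D)\to\CR$. For a smooth $D$-variety $Y$ put
\[
\K(Y)=K_D(Y)\otimes_{R(D)}\CR .
\]
The weights of $W$ become the elements $\gamma Q_i$, which defines a map $\CS\to\CR$. They are distinct modulo powers of $q$, so $\G^D=\CP$. The action of $\gamma\in\Gamma$ on $\CP$ permutes the components and multiplies all contents by $\gamma$. Note that $1-\gamma$ is a unit of $\CR$ for $\gamma\ne1$.

Let $g,g'\in\Gamma$. On the common fixed locus $\G^{g,g'}$, a $\Gamma$-equivariant bundle $E$ splits into joint eigenbundles. Write the eigenvalues as $e^{2\pi i\theta}$ and $e^{2\pi i\theta'}$ with $0\le\theta,\theta'<1$. Let $E_{>1}$ and $E_{\ge1}$ be the sums of the eigenbundles with $\theta+\theta'>1$ and $\theta+\theta'\ge1$. Then $T_{>1}$ is the obstruction bundle of orbifold cohomology, and $T_{\ge1}/T_{>1}$ is the normal bundle of $\iota\colon\G^{g,g'}\hookrightarrow\G^{gg'}$.

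\begin{dfn}
The \emph{stringy $K$-theory} is $\bigoplus_{g\in\Gamma}\K(\G^g)$, where the product of $\alpha\in\K(\G^g)$ and $\beta\in\K(\G^{g'})$ is
\[
\alpha\star\beta=\iota_*\Big(\alpha|_{\G^{g,g'}}\cdot\beta|_{\G^{g,g'}}\cdot\Lambda_{-1}(T_{>1}^*)\cdot(-1)^{\rk F_{\ge1}}\det F_{\ge1}\Big).
\]
Here $\Lambda_{-1}=\sum(-1)^j\Lambda^j$. We denote the $\Gamma$-invariant part by $\K_{\mathrm{orb}}([\G/\Gamma])$.
\end{dfn}

\subsection{Cyclotomic Hecke algebras}
Put $\eps=q-1$. The affine Hecke algebra $\Ha_n$ is generated by $T_1,\dots,T_{n-1}$ and by the ring of Laurent polynomials in $L_1,\dots,L_n$. The $T_i$ satisfy the braid relations and $(T_i+1)(T_i-q)=0$. For a Laurent polynomial $\phi$ we have
\begin{equation}\label{eq:bern}
\phi T_i-T_i\,s_i(\phi)=\eps\,\frac{\phi-s_i(\phi)}{1-L_i/L_{i+1}}.
\end{equation}
Put $f(x)=\prod_{i=1}^r(1-x/Q_i)$. The $\CS$-algebra $\bH_{n,r}=\Ha_n/(f(L_1))$ has the basis $L^aT_w$ with $0\le a_i<r$ and $w\in\mathfrak S_n$ \cite{AK94}. Let $\tau$ be the coefficient of $1$ in this basis. For an algebra $A$, put $\Tr(A)=A/[A,A]$. We quote four results.

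\begin{enumerate}
\item[(H1)] The form $\tau$ is a symmetrizing trace on $\bH_{n,r}$ \cite{MM98}.
\item[(H2)] The $\CS$-module $\Tr(\bH_{n,r})$ is free of rank $|\CP|$ \cite[Theorem 1.4]{HS22}.
\item[(H3)] After inverting $\eps$, the center of $\bH_{n,r}$ consists of the symmetric Laurent polynomials in the $L_i$ \cite[Theorem C]{HMSW26}.
\item[(H4)] For every reduced root datum, the cocenter of the extended affine Hecke algebra with equal parameters is free over $\Z[q^{\pm1/2}]$. Elements of minimal length, one from each conjugacy class, span it by \cite{HN14} (see \cite[Section 5]{CH17}) and are independent by \cite[Theorem 8.1]{CH17}.
\end{enumerate}

Over the fraction field of $\CS$ or of $\CR$, the algebra $\bH_{n,r}$ is split semisimple \cite{AK94}. Its simple module $S^\la$ has a basis $v_\ft$ indexed by the standard tableaux of shape $\la$. If $x_i=x_i(\ft)$ is the content of the box containing $i$, then
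\begin{equation}\label{eq:semi}
L_iv_\ft=x_iv_\ft,\qquad
T_iv_\ft=\frac{\eps}{1-x_i/x_{i+1}}\,v_\ft+\frac{q-x_i/x_{i+1}}{1-x_i/x_{i+1}}\,v_{s_i\ft},
\end{equation}
where $v_{s_i\ft}=0$ if $s_i\ft$ is not standard. This identifies the algebra of symmetric Laurent polynomials in the $L_i$ with $\CJ$.

For $I\subset\{1,\dots,n-1\}$, let $T_I$ be the product of the $T_i$, $i\in I$, in decreasing order. We call the elements $L^aT_I$, $a\in\Z^n$, \emph{standard}. By \eqref{eq:semi}, the character of $S^\la$ satisfies
\begin{equation}\label{eq:char}
\chi_\la(L^aT_I)=\eps^{|I|}\sum_\ft\frac{x^a}{\prod_{i\in I}(1-x_i/x_{i+1})}.
\end{equation}
The Schur elements $s_\la$ are defined by $\tau=\sum_\la\chi_\la/s_\la$. We put $\ts_\la=(1-q)^ns_\la$.

For a root of unity $g$, let $\sigma_g$ be the automorphism of $\Ha_n$ with $\sigma_g(T_i)=T_i$ and $\sigma_g(L_i)=gL_i$. If $g\in\Gamma$, it descends to $\bH=\bH_{n,r}\otimes_\CS\CR$. For either algebra, the \emph{twisted cocenter} $\Tr_g$ is the quotient by the span of the elements $ab-\sigma_g(b)a$.

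\section{Pairing and the cocenter}\label{s:pairing}

In this section $\eps$ is not inverted.

\subsection{A residue formula for the trace}

\begin{lem}\label{lem:span}
\textup{(a)} The standard elements span $\Tr_g(\Ha_n)$.

\textup{(b)} The image of the ideal $(f(L_1))$ in $\Tr(\Ha_n)$ is spanned by the elements $f(L_1)L^aT_I$.

\textup{(c)} The module $\Tr(\bH_{n,r})$ is spanned by the $L^aT_I$ such that $0\le a_i<r$ for all $i$ and $a_{i+1}=0$ for $i\in I$.
\end{lem}

\begin{proof}
Let $B_j$ be the subalgebra generated by the $L_i^{\pm1}$ and $T_i$ with $i\ge j$. By \eqref{eq:bern},
\[
B_j=B_{j+1}[L_j^{\pm1}]+B_{j+1}T_jB_{j+1}.
\]
Let $U_j$ be the span of the elements $hT_I\phi$, where $h\in B_j$, $I\subset\{1,\dots,j-1\}$ and $\phi$ is a Laurent polynomial in $L_1,\dots,L_{j-1}$. Thus $U_1=\Ha_n$, and $U_n$ lies in the span of the standard elements. If $h\in B_{j+1}[L_j^{\pm1}]$, then $hT_I\phi\in U_{j+1}$ by \eqref{eq:bern}. If $h=h'T_jh''$ with $h',h''\in B_{j+1}$, then
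\[
hT_I\phi=h'T_jT_I\phi h''\equiv\sigma_g(h'')h'T_jT_I\phi\in U_{j+1}.
\]
This proves (a). We have only used commutators with elements of $B_2$, and these elements commute with $f(L_1)$. This proves (b).

For (c), write $H_j=\bH_{j,r}$. The basis of $H_j$ and \eqref{eq:bern} give $H_j=\sum_{0\le b<r}L_j^bH_{j-1}+H_{j-1}T_{j-1}H_{j-1}$. The same argument, with $j$ decreasing, shows that the cocenter is spanned by the products $y_n\cdots y_1$ in which $y_j$ is $T_{j-1}$ or $L_j^b$ with $0\le b<r$. Such a product equals $T_IL^a$, with $a$ and $I$ as stated.
\end{proof}

Put
\[
\xi(z)=\frac{(1-z)^2}{(1-qz)(1-z/q)}=\xi(1/z),\qquad G_\la(x)=\frac1{f(x)}\prod_{y\in\la}\xi(x/y).
\]
The product telescopes: $G_\la(x)$ is the product of the $1-x/y$ over the removable boxes, divided by the same product over the addable boxes. For an addable box of content $y$, let $\omega(\la,y)$ be the value of $(1-x/y)G_\la(x)$ at $x=y$. For a rational function $\phi(x)$, write
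\[
\oint\phi=(\Res_{0}+\Res_\infty)\,\phi(x)\frac{dx}x .
\]
If $\phi$ is regular at the addable contents and $\phi G_\la$ has no other poles outside $\{0,\infty\}$, the residue theorem gives
\begin{equation}\label{eq:step}
\oint\phi\, G_\la=\sum_{y\ \mathrm{addable}}\omega(\la,y)\phi(y).
\end{equation}

Part (a) below is a known description of the Schur elements, see \cite{OP15}. We include the proof because it also gives (b).

\begin{prop}\label{prop:res}
\textup{(a)} If $\la'$ is obtained from $\la$ by adding a box of content $y$, then $s_{\la'}=s_\la/\omega(\la,y)$.

\textup{(b)} For every Laurent polynomial $\phi$,
\[
\tau(\phi(L)T_I)=\eps^{|I|}\oint_{x_1}\cdots\oint_{x_n}\frac{\phi(x)\prod_{i<j}\xi(x_j/x_i)}{\prod_{i\in I}(1-x_i/x_{i+1})\prod_jf(x_j)},
\]
where $x_n$ is integrated first. The integral belongs to $\CS$.
\end{prop}

\begin{proof}
Adding two addable boxes $y,y'$ in either order contributes $\omega(\la,y)\omega(\la,y')\xi(y/y')$. So the product of the $\omega$'s along a standard tableau depends only on its shape. Call it $1/s'_\la$, and put $\tau'=\sum\chi_\la/s'_\la$.

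Compute $\tau'(\phi T_I)$ by \eqref{eq:char}, summing first over the position of $n$. We may use \eqref{eq:step}, because the box containing $n-1$ is removable and the zero of $G$ there cancels the possible pole at $x_n=x_{n-1}$. Consider the factors of the integrand that involve $x_n$. Their expansions at $0$ and $\infty$ have coefficients in $\CS[x_1^{\pm1},\dots,x_{n-1}^{\pm1}]$. Hence the sum is again a Laurent polynomial in $x_1,\dots,x_{n-1}$, and induction proves (b) for $\tau'$.

For $0\le b<r$ we have $\oint x^bG_\la=\delta_{b,0}$. We also have $\oint G_\la/(1-y/x)=0$ for $y\neq0$. So $\tau'$ and $\tau$ agree on the elements of Lemma \ref{lem:span}(c), and $\tau'=\tau$.
\end{proof}

\subsection{The rescaled cocenter}
The embeddings $\Ha_m\otimes\Ha_{m'}\subset\Ha_{m+m'}$ make $\bigoplus_n\Tr(\Ha_n)$ a graded algebra over $\Z[q^{\pm1}]$. Let $A=\bigoplus_n A_n$ be the subalgebra generated by the classes
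\[
E(a)=\eps\,L^aT_{m-1}\cdots T_1,\qquad m\ge1,\ a\in\Z^m;
\]
compare \cite{GN23}. Thus $A_n$ is spanned by the classes $\eps^{n-|I|}L^aT_I$. Put $E_{m,b}=E(b,0,\dots,0)\in A_m$.

\begin{dfn}
Let $C_{n,r}$ be the quotient of $A_n\otimes_{\Z[q^{\pm1}]}\CS$ by the span of the classes $\eps^{n-|I|}f(L_1)L^aT_I$.
\end{dfn}

\begin{lem}\label{lem:bound}
For every field $\F$ over $\CS$ we have $\dim C_{n,r}\otimes\F\le|\CP|$. If $\eps=0$ in $\F$, then $C_{n,r}\otimes\F$ is spanned by the commutative monomials of degree $n$ in the $E_{m,b}$ with $m\ge1$ and $0\le b<r$.
\end{lem}

\begin{proof}
If $\eps\neq0$ in $\F$, then $C_{n,r}\otimes\F=\Tr(\bH_{n,r})\otimes\F$ by Lemma \ref{lem:span}, and (H2) applies. The number of monomials in the statement is $|\CP|$, so it remains to prove the second assertion.

Let $P$ be the ring of Laurent polynomials in the $L_i$, and let $\cyc(w)$ be the number of cycles of $w$. We first show, by induction on $\ell(w)$, that
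\begin{equation}\label{eq:cyc}
\text{the image of }\eps^{\cyc(w)}PT_w\text{ in }\Tr(\Ha_n)\text{ lies in }A_n .
\end{equation}
Let $s$ be a simple reflection with $sws\ne w$ and $\ell(sws)\le\ell(w)$. One of $sw$ and $ws$, say $w'$, is shorter than $w$. Moving $T_s$ from one end of $\phi T_w$ to the other and using \eqref{eq:bern}, we get
\[
\phi T_w\equiv q^j\,s(\phi)T_{sws}\pmod{\eps PT_{w'}+[\Ha_n,\Ha_n]}
\]
for some $j$. Since $\cyc(w')\le\cyc(w)+1$, the induction hypothesis lets us replace $w$ by $sws$. A sequence of such steps leads to a product of distinct simple reflections in decreasing order \cite[Theorems 3.1.4 and 3.2.9]{GP00}. For such a product \eqref{eq:cyc} holds by definition.

Next we show that $A/\eps A$ is commutative. For all $s$ and $w$,
\[
T_s\phi T_wT_s^{-1}\in q^{\Z}s(\phi)T_{sws}+\eps PT_{sw}+\eps PT_{ws}+\eps^2PT_w .
\]
Suppose that $s$ exchanges letters from different cycles of $w$. Then $\cyc(sw)=\cyc(ws)=\cyc(w)-1$. By \eqref{eq:cyc}, the classes of $\eps^{\cyc(w)}\phi T_w$ and $\eps^{\cyc(w)}s(\phi)T_{sws}$ agree modulo $\eps A$. A sequence of such moves exchanges two adjacent blocks of letters, which gives commutativity.

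Let $e_i$ be the standard basis of $\Z^m$. From $L_iT_i=T_iL_{i+1}-\eps L_{i+1}$ we get
\[
E(a+e_{i+1})-E(a+e_i)=\eps^2L^{a+e_{i+1}}T_{\{1,\dots,m-1\}\setminus\{i\}}.
\]
The right side is a product of two generators of smaller degree. So the $E_{m,b}$, $b\in\Z$, generate $A$. Write $f=\sum f_jx^j$. In $C_{n,r}$, every product whose first factor is $\sum_jf_jE_{m,b+j}$ vanishes. Since $f_0$ and $f_r$ are units, commutativity lets us restrict to $0\le b<r$ in every factor.
\end{proof}

\subsection{The pairing}
Let $\mathcal C$ be the image of $C_{n,r}$ in $\Tr(\bH_{n,r})$. For $z\in\CJ$ and $h\in\mathcal C$ put
\[
\langle z,h\rangle=(1-q)^{-n}\tau(zh)=\sum_{\la\in\CP}\frac{z(\la)\chi_\la(h)}{\ts_\la}.
\]
This lies in $\CS$ by Proposition \ref{prop:res}(b).

\begin{thm}\label{thm:pairing}
The $\CS$-modules $\CJ$ and $\mathcal C$ are projective of rank $|\CP|$, and the pairing is perfect.
\end{thm}

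\begin{proof}
The module $\mathcal C$ is finitely generated of generic rank $|\CP|$. By Lemma \ref{lem:bound} all its fibers have this dimension, so it is projective. The map $\CJ\to\mathcal C^*$ is injective. By (H1) and (H3) it is bijective after inverting $\eps$. It remains to prove surjectivity over an algebraically closed field $\F$ in which $\eps=0$. For this it suffices to show that the monomials of Lemma \ref{lem:bound} define linearly independent functionals on $\CJ\otimes\F$.

We pair them with $z_\eta=\prod_i\eta(L_i)$, where $\eta\in\F[x]$. Since $\xi=1$ over $\F$, the integral of Proposition \ref{prop:res}(b) factors over the cycles. Up to sign, the pairing with a monomial in the $E_{m,b}$ is therefore the same monomial in the functions
\[
P_{m,b}(\eta)=\oint_{x_1}\cdots\oint_{x_m}x_1^b\prod_{j=1}^m\frac{\eta(x_j)}{f(x_j)}\prod_{j=1}^{m-1}\frac1{1-x_j/x_{j+1}}.
\]
We show that these functions are algebraically independent.

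Define polynomials $\psi_j,\varrho_j$ by $\psi_0=1$ and $\eta\psi_{j-1}=f\psi_j+\varrho_j$, with $\deg\varrho_j<r$. If $\phi$ is regular at $0$, then $\oint_x\phi(x)/(1-y/x)$ is minus the polynomial part of $\phi(y)$. Moreover $\oint$ vanishes on polynomials. Hence
\[
P_{m,b}(\eta)=(-1)^{m-1}\oint x^b\varrho_m/f .
\]
The residue pairing on $\F[x]/(f)$ is nondegenerate, so $P_{m,0},\dots,P_{m,r-1}$ are linear coordinates of $\varrho_m$.

Write $\eta=\sum_j\eta_jf^j$ with $\deg\eta_j<r$. By induction on $j\le m$, adding $\delta f^{m-1}$ to $\eta$ changes $\eta\psi_{j-1}$ by $\eta_0^{j-1}\delta f^{m-j}$ modulo $f^{m-j+1}$. Therefore
\[
\varrho_m\equiv\eta_0^{m-1}\eta_{m-1}+(\text{a function of }\eta_0,\dots,\eta_{m-2})\pmod f .
\]
So $(\varrho_1,\dots,\varrho_n)$ takes every value for which $\varrho_1=\eta_0$ is prime to $f$. These values form a dense set, which proves the independence.
\end{proof}

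\begin{cor}\label{cor:K}
Restriction to the fixed points identifies $K_{\T\times\T_r}(\G(n,r))$ with $\CJ$.
\end{cor}

\begin{proof}
Both modules are projective, so it suffices to compare them at the primes of height one of $\CS$. At primes of residue characteristic zero they agree by (G3). The other primes are generated by prime numbers. There the multisets of contents remain distinct, so $\CJ$ localizes to the ring of all functions on $\CP$.
\end{proof}

\section{Twisted centers and stringy K-theory}\label{s:twisted}

We return to the parameters $\gamma Q_i$. Let $g\in\Gamma$ have order $k$, and put $[k]=(q^k-1)/(q-1)$. The $k$-th powers of the parameters take $r/k$ distinct values. We take these as cyclotomic parameters for the \emph{reduced datum}
\[
\bar n=n/k,\qquad\bar r=r/k,\qquad\bar q=q^k,
\]
and mark its objects with a bar. Thus $f(x)=\bar f(x^k)$ and $\bar\eps=[k]\eps$. If $k\nmid n$, the barred sets are empty and the barred modules are zero.

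A multipartition fixed by $g$ has equal components along each $g$-orbit. Keeping one component from each orbit gives a bijection $\CP^g\to\bar\CP$, $\la\mapsto\bar\la$, with
\begin{equation}\label{eq:red}
\prod_{y\in\la}(1-yx)=\prod_{\bar y\in\bar\la}(1-\bar yx^k).
\end{equation}
Put $\CJ_g=\bar\CJ\otimes_{\bar\CS}\CR$. This algebra is projective of rank $|\CP^g|$ and separates the points of $\CP^g$. So it is an algebra of $\CR$-valued functions on $\CP^g$.

\subsection{Algebraic side}
The coefficients of $T_i$ in \eqref{eq:semi} involve only ratios of contents. Hence the map $\rho_g\colon S^\la\to S^{g\la}$, $v_\ft\mapsto v_{g\ft}$, satisfies $h\rho_g=\rho_g\sigma_g(h)$. For $\la\in\CP^g$, the twisted character $\chi^g_\la(h)=\operatorname{tr}(\rho_gh\mid S^\la)$ factors through $\Tr_g$.

Given a standard element $h=L^{a}T_{I}$ of $\Ha_{\bar n}(\bar q)$, define a standard element of $\Ha_n(q)$ by
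\[
h^\sharp=\prod_lL_{k(l-1)+1}^{ka_l}\cdot T_{I^\sharp},\qquad I^\sharp=\{i:k\nmid i\}\cup kI .
\]

\begin{lem}\label{lem:char}
For $h=L^aT_I$ as above and $\la\in\CP^g$ we have $\chi^g_\la(h^\sharp)=[k]^{\bar n-|I|}\chi_{\bar\la}(h)$. If $h'$ is any standard element of $\Ha_n$, then either $\chi_\la^g(h')=0$ for all $\la$ and $d$, or there are $h$ and $\gamma\in\langle g\rangle$ such that $\chi^g_\la(h')=\gamma\chi^g_\la(h^\sharp)$ for all $\la$ and $d$.
\end{lem}

\begin{proof}
Let $h'=L^{a'}T_{I'}$. We need the coefficient of $v_{g^{-1}\ft}$ in $h'v_\ft$. Expand by \eqref{eq:semi}, and let $J\subset I'$ be the set of indices at which the off-diagonal term is chosen. The set $J$ joins $1,\dots,n$ into intervals. The smallest index acts first, so on each interval the sequence of contents changes by
\[
(x_i,x_{i+1},\dots,x_j)\longmapsto(x_{i+1},\dots,x_j,x_i).
\]
The result must be $g^{-1}(x_i,\dots,x_j)$. So the contents on the interval are $y,g^{-1}y,g^{-2}y,\dots$, and its length is a multiple of $k$. The length is exactly $k$. Otherwise an intermediate tableau would have two consecutive equal contents, which is impossible for a standard tableau. Thus the coefficient vanishes unless $k\mid n$ and $I'=I^\sharp$ for some $I$.

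In that case the $l$-th interval fills a $g$-orbit of boxes. So the tableaux that contribute correspond to pairs consisting of a standard tableau of shape $\bar\la$, with contents $\bar x_l$, and a choice of $k$-th roots $y_l$ of the $\bar x_l$. All intermediate tableaux are standard, because the boxes of an orbit lie in different components. Each interval contributes
\[
\prod_{j=1}^{k-1}\frac{q-g^j}{1-g^j}=\frac{[k]}k,
\]
and each $l\in I$ contributes $\eps/(1-y_l/y_{l+1})$. Finally $L^{a'}$ contributes $\gamma y^b$. Here $b_l$ is the sum of the $a'_i$ over the $l$-th interval, and $\gamma\in\langle g\rangle$ depends only on $a'$. Therefore
\[
\chi^g_\la(h')=\gamma\,[k]^{\bar n}\eps^{|I|}\sum_{\bar\ft}\frac1{k^{\bar n}}\sum_{y}y^b\prod_{l\in I}\frac{\sum_{j_l=0}^{k-1}(y_l/y_{l+1})^{j_l}}{1-\bar x_l/\bar x_{l+1}} .
\]
Put $j_l=0$ for $l\notin I$. Averaging over $y$ keeps the terms in which every exponent $b_l+j_l-j_{l-1}$ is divisible by $k$. These conditions determine the $j_l$ successively, so at most one monomial $\bar x^{a}$ remains. If $h'=h^\sharp$, then $\gamma=1$ and all $j_l$ vanish. Comparing with \eqref{eq:char} gives both assertions.
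\end{proof}

\begin{lem}\label{lem:sep}
Let $M=\Tr_g(\Ha_n)$, taken over $\Z[1/p,e^{2\pi i/p}][q^{\pm1}]$. An element of $M$ on which $\chi^g_\la$ vanishes for all $\la$ and all $d$ is zero.
\end{lem}

\begin{proof}
Grade $\Ha_n$ by the degree in the $L_i$ modulo $k$. The part $H_0$ of degree zero is the extended affine Hecke algebra of the lattice $\{a\in\Z^n:k\mid\sum a_i\}$. The part of degree $j$ is $L_1^jH_0$. In $M$ we have $h\equiv\sigma_g(h)$, so the parts of nonzero degree map to zero. The twisted commutators of degree zero are spanned by the elements $ab-g^jL_1^jbaL_1^{-j}$ with $a,b\in H_0$. So $M$ is the module of coinvariants of the operator $g\operatorname{Ad}(L_1)$ on $\Tr(H_0)$. This operator has order dividing $k$, and hence $M$ is a direct summand of $\Tr(H_0)$. By (H4), $\bigcap_j\eps^jM=0$.

By Lemma \ref{lem:char}, the twisted characters take values in rings of Laurent polynomials. It is therefore enough to show that they separate the elements of $M/\eps M$.

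This module is the twisted cocenter of the group algebra of $\Z^n\rtimes\mathfrak S_n$. It is spanned by representatives $w$ of the conjugacy classes. A class is given by a multiset of pairs $(m,b)$, recording the length and the degree of each cycle. If $x$ commutes with $w$, then $w=(wx^{-1})x\equiv g^{\deg x}w$. We can take for $x$ a cycle of $w$, which has degree $b$, or the product of the $L_i$ over its support, which has degree $m$. So $w\equiv0$ unless $k$ divides every $m$ and every $b$.

The remaining classes are represented by elements $h^\sharp$, where $h$ runs over standard representatives of the classes of $\Z^{\bar n}\rtimes\mathfrak S_{\bar n}$. If $h$ has cycles $(m_j,b_j)$, the Frobenius formula for wreath products gives, at $q=1$,
\[
\sum_{\bar\la}\chi_{\bar\la}(h)\prod_i\mathsf s_{\bar\la^i}(Y_i)=\prod_j\sum_i\bar Q_i^{\,b_j}\,\mathsf p_{m_j}(Y_i).
\]
Here $\mathsf s$ and $\mathsf p$ are Schur functions and power sums in separate alphabets $Y_i$. For $d\ge\bar n$ we may assume that $\bar Q_1,\dots,\bar Q_{\bar n}$ are independent variables. Comparing the coefficients of $\prod_j\mathsf p_{m_j}(Y_j)$ then shows that these products are linearly independent. Since $[k]$ specializes to the unit $k$, Lemma \ref{lem:char} finishes the proof.
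\end{proof}

\begin{prop}\label{prop:tr}
There is a surjection $C_{\bar n,\bar r}\otimes_{\bar\CS}\CR\to\Tr_g(\bH)$ under which $\chi^g_\la$ pulls back to $\chi_{\bar\la}$. The module $\Tr_g(\bH)$ is projective of rank $|\CP^g|$.
\end{prop}

\begin{proof}
For $h=L^aT_I$, send the class $\bar\eps^{\,\bar n-|I|}h\in\bar A_{\bar n}$ to $\eps^{\bar n-|I|}h^\sharp\in M$. By Lemma \ref{lem:char} this assignment matches $\chi_{\bar\la}$ with $\chi_\la^g$, for every $d$. By Lemma \ref{lem:sep} it therefore respects all linear relations, and it defines a map $\bar A_{\bar n}\to M$. The same two lemmas show that every standard element of $M$ is zero or of the form $\gamma h^\sharp$. So the image spans $M[\eps^{-1}]$, by Lemma \ref{lem:span}(a).

The map sends $\bar\eps^{\,\bar n-|I|}\bar f(L_1)h$ to $\eps^{\bar n-|I|}f(L_1)h^\sharp$, which gives the required surjection. By Lemma \ref{lem:bound}, the fibers of the finitely generated module $\Tr_g(\bH)$ have dimension at most $|\CP^g|$. The generic fiber has at least this dimension, because the $\chi_\la^g$ are linearly independent. Hence the module is projective.
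\end{proof}

Recall the twisted centers $Z_g$ from the introduction. Conjugation by $L_1$ acts on the centralizer of $\bH^\Gamma$ in $\bH$, with order dividing $p$. Since $\bH=\bigoplus_{j=0}^{p-1}L_1^j\bH^\Gamma$, its eigenspaces are the $Z_g$. So the centralizer is $\bigoplus_gZ_g$, and its $\Gamma$-invariant part is $Z(\bH^\Gamma)$. The same holds after any base change.

By Schur's lemma, an element $z\in Z_g\otimes\operatorname{Frac}\CR$ acts on $S^\la$ by $z(\la)\rho_g$ if $\la\in\CP^g$, where $z(\la)$ is a scalar, and by zero otherwise. Every function on $\CP^g$ arises in this way. Put
\[
\Theta_g(\la)=\ts_\la/\ts_{\bar\la}.
\]

\begin{prop}\label{prop:Zg}
We have $Z_g=\CJ_g\Theta_g$. The formation of $Z_g$ commutes with arbitrary base change.
\end{prop}

\begin{proof}
By (H1), over any $\CR$-algebra the map $z\mapsto\tau(z\,\cdot)$ identifies $Z_g$ with the dual of $\Tr_g$. Base change thus follows from the projectivity of $\Tr_g(\bH)$.

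We have $\tau(zh)=\sum_{\la\in\CP^g}z(\la)\chi^g_\la(h)/s_\la$, and $1-q$ is a unit of $\CR$. By Proposition \ref{prop:tr}, a function $z$ belongs to $Z_g$ exactly when
\[
\sum_{\la\in\CP^g}\frac{z(\la)}{\Theta_g(\la)}\cdot\frac{\chi_{\bar\la}(h)}{\ts_{\bar\la}}\in\CR\qquad\text{for all }h\in\bar{\mathcal C}.
\]
By Theorem \ref{thm:pairing} for the reduced datum, this says that $z/\Theta_g\in\CJ_g$.
\end{proof}

Put $\hat s_\la=q^{-n/2}\ts_\la$ and $\hat s_{\bar\la}=q^{-n/2}\ts_{\bar\la}$. The two normalizations are consistent, since $\bar q^{\bar n}=q^n$.

\begin{lem}\label{lem:schur}
For $\la\in\CP^g$ we have $\hat s_\la=(\hat s_{\bar\la})^k$.
\end{lem}

\begin{proof}
We add to $\la$ an orbit of boxes with contents $g^jy$ and use Proposition \ref{prop:res}(a). By \eqref{eq:red} we have $G_\la(x)=\bar G_{\bar\la}(x^k)$. Hence $\omega(\la,g^jy)=\bar\omega/k$, where $\bar\omega=\bar\omega(\bar\la,y^k)$. The product of the $k$ successive factors $\omega$ is therefore
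\[
(\bar\omega/k)^k\,\Xi,\qquad\Xi=\prod_{0\le i<j<k}\xi(g^{j-i}).
\]
Now $\Xi^2=\prod_{j=1}^{k-1}\xi(g^j)^k=(k^2q^{k-1}/[k]^2)^k$, and $\Xi=1$ at $q=1$. So $\Xi=k^kq^{k(k-1)/2}/[k]^k$. It follows that $\ts_\la$ is multiplied by $q^{-k(k-1)/2}\big((1-\bar q)/\bar\omega\big)^k$, while $\ts_{\bar\la}$ is multiplied by $(1-\bar q)/\bar\omega$. By induction, $\ts_\la=q^{-n(k-1)/2}\ts_{\bar\la}^{\,k}$.
\end{proof}

\subsection{Geometric side}

\begin{prop}\label{prop:Kg}
Restriction to the fixed points of $D$ identifies $\K(\G^g)$ with $\CJ_g$.
\end{prop}

\begin{proof}
The commutator of $g$ and $\kappa$ in $\GL(W)$ is a primitive $k$-th root of unity. So the eigenspaces of $g$ are the spaces $\kappa^jW^g$, $0\le j<k$. The eigenvalues of $(\kappa t)^k$ on $W^g$ are the parameters of the reduced datum. By (G2),
\[
\G^g=\bigsqcup_{n_0+\dots+n_{k-1}=n}\ \prod_j\G(n_j,\bar r).
\]
The torus $\T\times\T_d$ acts diagonally, and $\kappa$ acts by $(y_0,\dots,y_{k-1})\mapsto(\kappa^ky_{k-1},y_0,\dots,y_{k-2})$.

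Number the cells of $\bigsqcup_{m\le n}\G(m,\bar r)$ so that initial unions are closed. Filter $\G^g$ by the sum of the numbers of the $k$ cells containing a point. This is a filtration by closed $D$-stable subsets, and its strata are disjoint unions of products of cells. By the localization sequence, $\K(\G^g)$ is generated by the contributions of the $D$-orbits of such products.

An orbit with stabilizer $D'$ contributes $R(D')\otimes_{R(D)}\CR$. If $D'\ne D$, this is zero: a nontrivial character of $D/D'$ takes a value $\gamma\neq1$ at $\kappa$, and $1-\gamma$ is a unit. The products stable under $D$ are the powers $C^k$ of the cells $C\subset\G(\bar n,\bar r)$. Thus $\K(\G^g)$ is generated by the classes $\CO_{\overline C}^{\boxtimes k}$.

The trace of $\kappa t$ on the derived fiber of $\CO_{\overline C}^{\boxtimes k}$ at $\la=(\bar\la,\dots,\bar\la)$ equals the trace of $(\kappa t)^k$ on the derived fiber of $\CO_{\overline C}$ at $\bar\la$. By (G3) and Corollary \ref{cor:K}, our generators therefore restrict to a basis of $\CJ_g$.
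\end{proof}

\begin{lem}\label{lem:euler}
Let $\la\in\CP^g$, and let $T_\psi\subset T_\la$ and $F_\psi\subset F_\la$ be the isotypic components of a character $\psi$ of $\langle g\rangle$.

\textup{(a)} The eigenvalues of $\kappa t$ on $T_\psi$ are all the $k$-th roots of all the weights of $T_{\bar\la}$. The same holds for $F_\psi$ and $F_{\bar\la}$.

\textup{(b)} We have $\Lambda_{-1}(T_\psi^*)\,(-1)^{\rk F_\psi}\det F_\psi=(\hat s_{\bar\la})^2$.
\end{lem}

\begin{proof}
The element $\kappa t$ permutes the eigenspaces $V^j$ of $g$ on $V_\la$ cyclically, and $(\kappa t)^k$ acts on each of them with character $V_{\bar\la}$. The same is true of the eigenspaces $W^j$. An isotypic component of $\Hom(W,V_\la)$ has the form $\bigoplus_{j\in\Z/k}\Hom(W^j,V^{j+i})$. Its summands are permuted cyclically by $\kappa t$, and $(\kappa t)^k$ acts on each with character $F_{\bar\la}$. This proves (a) for $F$. The same argument applies to each term of the formula for $T_\la$ in (G1).

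As $y$ runs over the $k$-th roots of $w$, we have $\prod(1-y^{-1})=1-w^{-1}$ and $\prod(-y)=-w$. So (a) reduces (b) to the case $g=1$ for the reduced datum. Dropping the bars, we must show that
\[
\Lambda_{-1}(T_\la^*)\,(-1)^{nr}\det F_\la=q^{-n}\ts_\la^{\,2}.
\]
Add a box of content $y$ to $\la$. Then $T_\la$ increases by $N+N^*+q+q^{-1}$, where
\[
N=yW^*+(q+q^{-1}-2)yV_\la^*-1 .
\]
The virtual character $N$ has no constant term, and $\Lambda_{-1}(N)=1/\omega(\la,y)$. Its rank is $r-1$ and its determinant is $y^r/\det W$. Hence $\Lambda_{-1}(T_\la^*)$ is multiplied by
\[
\frac{(1-q)^2}{q\,\omega(\la,y)^2}\cdot\frac{(-1)^r\det W}{y^r}.
\]
The second fraction cancels the change in $(-1)^{nr}\det F_\la$. By Proposition \ref{prop:res}(a), the first is the change in $q^{-n}\ts_\la^{\,2}$.
\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{thm:main}
The maps $\K(\G^g)\to Z_g$, $\alpha\mapsto\alpha|_{\CP^g}\cdot\Theta_g$, define a $\Gamma$-equivariant isomorphism of $\CR$-algebras
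\[
\Big(\bigoplus_{g\in\Gamma}\K(\G^g),\star\Big)\xrightarrow{\ \sim\ }\bigoplus_{g\in\Gamma}Z_g .
\]
It sends $[\Lambda^i\CV]\in\K(\G)$ to $e_i(L_1,\dots,L_n)$ and $[\CO_{\G^g}]$ to $\Theta_g$. For every commutative $\CR$-algebra $R$, its base change has as target the centralizer of $\bH^\Gamma\otimes R$ in $\bH\otimes R$, and
\[
\K_{\mathrm{orb}}([\G/\Gamma])\otimes_\CR R\simeq Z(\bH^\Gamma\otimes_\CR R).
\]
\end{thm}

\begin{proof}
The map is bijective by Propositions \ref{prop:Zg} and \ref{prop:Kg}. On both sides $\gamma\in\Gamma$ acts on functions through $\la\mapsto\gamma\la$. The factors $\omega$ depend only on ratios of contents and parameters, so $\Theta_g$ is invariant. Hence the map is equivariant.

Let $g,g'\in\Gamma$ generate a subgroup $\Gamma'$ of order $K$. We compare the two products at $\la\in\CP^{gg'}$. If $\Gamma'$ does not fix $\la$, both vanish there. Suppose that it does, and let $\mu$ be the reduction of $\la$ with respect to a generator of $\Gamma'$. For a character $\psi$ of $\Gamma'$ and $\gamma\in\Gamma'$, write $\psi(\gamma)=e^{2\pi i\theta_\psi(\gamma)}$ with $0\le\theta_\psi(\gamma)<1$. The number of $\psi$ with $\theta_\psi(g)+\theta_\psi(g')\ge1$ is
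\[
\nu=\sum_\psi\big(\theta_\psi(g)+\theta_\psi(g')-\theta_\psi(gg')\big).
\]
The self-intersection formula and Lemma \ref{lem:euler}(b) give
\[
(\alpha\star\beta)(\la)=\alpha(\la)\beta(\la)\,\Big(\Lambda_{-1}(T^*_{\ge1})(-1)^{\rk F_{\ge1}}\det F_{\ge1}\Big)\Big|_\la=\alpha(\la)\beta(\la)\,\hat s_\mu^{\,2\nu}.
\]

On the algebraic side, $\rho_g\rho_{g'}=\rho_{gg'}$ gives $(zz')(\la)=z(\la)z'(\la)$. Let $\gamma\in\Gamma'$ have order $k$, and let $\bar\la$ be the reduction with respect to $\gamma$. Apply Lemma \ref{lem:schur} both to the original datum and to the datum reduced by $\gamma$. We obtain $\hat s_\la=\hat s_\mu^{\,K}$ and $\hat s_{\bar\la}=\hat s_\mu^{\,K/k}$, so
\[
\Theta_\gamma(\la)=\hat s_\mu^{\,K-K/k}=\hat s_\mu^{\,2\sum_\psi\theta_\psi(\gamma)} .
\]
Thus $\Theta_g(\la)\Theta_{g'}(\la)=\hat s_\mu^{\,2\nu}\,\Theta_{gg'}(\la)$, and the map is multiplicative.

The last assertion follows from Proposition \ref{prop:Zg}. Taking $\Gamma$-invariants commutes with base change because $p$ is invertible.
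\end{proof}

\section{Applications}\label{s:app}

\subsection{Generators and type $D$}

\begin{cor}\label{cor:D}
Let $R$ be a commutative $\CR$-algebra. Let $Z^{\mathrm{JM}}\subset\bH^\Gamma\otimes R$ be the span of the homogeneous symmetric Laurent polynomials in the $L_i$ of degree divisible by $p$. Then
\[
Z(\bH^\Gamma\otimes R)=\bigoplus_{g\in\Gamma,\ g^n=1}Z^{\mathrm{JM}}\,\Theta_g .
\]
\end{cor}

\begin{proof}
By \eqref{eq:red}, the restriction $\CJ_1\to\CJ_g$ is surjective, so $Z_g=Z_1\Theta_g$. It remains to change the base and take invariants.
\end{proof}

The Iwahori--Hecke algebra of type $D_n$ is the case $r=p=2$, $Q_1=1$. For $n=2m$, the twisted sector is the $K$-theory of $\operatorname{Hilb}_m(\mathbb A^2)$ at the parameter $q^2$. Lemma \ref{lem:schur} and the hook formula for Schur elements show that $\Theta_{-1}$ acts on the two summands of $S^{(\mu,\mu)}$ by
\[
\pm\prod_{(a,b)\in\mu}q^{b-a}\big(q^{-h(a,b)}-q^{h(a,b)}\big),
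\]
where $h(a,b)$ is the hook length. It acts by zero on the other simple modules of the generic algebra.

\subsection{Specialization of the parameters}
Fix $t\in\T\times\T_d$ with $q(t)\ne1$. It defines a map $\CR\to\C$ and a complex algebra $\bH_t^\Gamma$. Put $\M=\G^{\kappa t}$. The Chen--Ruan ring $H^*_{\mathrm{CR}}([\M/\Gamma])$ is the $\Gamma$-invariant part of $\bigoplus_gH^*(\M^g,\C)$, with the product
\[
(\alpha,\beta)\mapsto\iota_*\big(\alpha\,\beta\,e((T\M)_{>1})\big),
\]
where $e$ is the Euler class \cite{CR04,FG03,JKK07}. The action is symplectic, so the grading on $H^*(\M^g)$ is shifted by the complex codimension of $\M^g$.

\begin{thm}\label{thm:CR}
There is an isomorphism of algebras $Z(\bH_t^\Gamma)\simeq H^*_{\mathrm{CR}}([\M/\Gamma])$. Let $\M_0$ be a component of $\M$, with stabilizer $\Gamma_0$. If $\dim\M_0>0$, its orbit corresponds to one block, whose center is $H^*_{\mathrm{CR}}([\M_0/\Gamma_0])$. If $\M_0$ is a point, its orbit corresponds to $|\Gamma_0|$ blocks with center $\C$.
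\end{thm}

\begin{proof}
We adapt the stringy Chern character of \cite{JKK07}. On the fixed locus of $\kappa t$, a $D$-equivariant bundle $E$ splits into eigenbundles $E_y$. Put $\operatorname{ch}_t(E)=\sum_yy\operatorname{ch}(E_y)$. The proof of Proposition \ref{prop:Kg} identifies $\M^g$ with $\G(\bar n,\bar r)^{(\kappa t)^k}$, which is paved by affine spaces by (G3). The localization theorem \cite[Theorem 4.3]{EG08} therefore gives an isomorphism
\[
\operatorname{ch}_t\colon\K(\G^g)\otimes_\CR\C\to H^*(\M^g,\C).
\]

Define invertible multiplicative classes $\Phi$ and $\Phi'$ as follows. A Chern root $x$ of $E_y$ contributes $-ye^x$ to $\Phi'(E)$. It contributes $1-y^{-1}e^{-x}$ to $\Phi(E)$ if $y\neq1$, and $(1-e^{-x})/x$ if $y=1$. The Lefschetz--Riemann--Roch formula for $\iota$ gives
\[
\operatorname{ch}_t(\alpha\star\beta)=\iota_*\Big(\operatorname{ch}_t(\alpha)\operatorname{ch}_t(\beta)\,e((T\M)_{>1})\,\Phi(T_{\ge1})\Phi'(F_{\ge1})\Big).
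\]
For each $y$, fix logarithms of the constant terms of these power series. This defines rational powers of $\Phi$ and $\Phi'$ that are still multiplicative. Let $T_{g,\theta}$ and $F_{g,\theta}$ be the $e^{2\pi i\theta}$-eigenbundles of $g$ on $\M^g$, and put
\[
u_g=\prod_{0\le\theta<1}\Phi(T_{g,\theta})^\theta\,\Phi'(F_{g,\theta})^\theta .
\]
These classes are invertible and $\Gamma$-invariant. On $\M^{g,g'}$ they satisfy $u_gu_{g'}/u_{gg'}=\Phi(T_{\ge1})\Phi'(F_{\ge1})$. So $\alpha\mapsto u_g\operatorname{ch}_t(\alpha)$ carries $\star$ to the Chen--Ruan product. Together with Theorem \ref{thm:main}, this proves the first assertion.

Let $g\in\Gamma_0$ have order $k$. Every component of $\M_0^g$ contains a point $\la\in\CP^g$. By Lemma \ref{lem:euler}(a), the eigenvalue $1$ of $\kappa t$ has the same multiplicity in all $k$ isotypic components of $T_\la$. Hence the component has dimension $\frac1k\dim\M_0$. If $\dim\M_0>0$, all twisted sectors lie in positive degree, so $H^*_{\mathrm{CR}}([\M_0/\Gamma_0])$ is a local ring. If $\M_0$ is a point, this ring is the group algebra of $\Gamma_0$.
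\end{proof}

\subsection{The conical parameter}
Let $p=1$, and replace $\T$ by the diagonal torus of $\GL_2$. The box $(a,b)$ of the $i$-th component then has weight $q_1^{b-1}q_2^{a-1}Q_i$. Put
\[
\widetilde\CR=\C[q_1^{\pm1},q_2^{\pm1},(q_1-1)^{-1},Q_1^{\pm1},\dots,Q_r^{\pm1}],\qquad\hbar=q_1q_2-1.
\]
Let $\widetilde K$ be the equivariant $K$-theory of $\G(n,r)$ with coefficients in $\widetilde\CR$. With $q=q_1$, we have $\widetilde K/\hbar\simeq Z(\bH_\C)$, where $\bH_\C=\bH\otimes\C$.

\begin{thm}\label{thm:hbar}
Suppose that $n\ge3$, or that $n=2$ and $r\ge2$. Let $\widetilde\bH$ be an algebra that is finite and flat over $\widetilde\CR$, or over its $\hbar$-adic completion, with $\widetilde\bH/\hbar=\bH_\C$. Then the isomorphism $\widetilde K/\hbar\simeq Z(\bH_\C)$ does not lift to a homomorphism of $\widetilde\CR$-algebras $\widetilde K\to Z(\widetilde\bH)$.
\end{thm}

In the remaining cases $\bH_\C$ is commutative, and $\widetilde K$ itself is the required deformation.

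\begin{proof}
We choose a prime $\mathfrak p$ of height two and three multipartitions $\la_0,\la_1,\la_2$.
\begin{itemize}
\item If $n\ge3$, take $\mathfrak p=(\hbar,q_1-e^{2\pi i/n})$ and the partitions $(n)$, $(n-1,1)$, $(n-2,1,1)$ in the first component.
\item If $n=2$, take $\mathfrak p=(\hbar,Q_2-q_1Q_1)$ and $((2),\varnothing)$, $((1),(1))$, $(\varnothing,(1,1))$ in the first two components.
\end{itemize}
Over the residue field of $\mathfrak p$, the Hecke algebra is split and has simple modules $D_1,D_2$ such that $D_i$ occurs once in $S^{\la_{i-1}}$, once in $S^{\la_i}$, and in no other Specht module. For $n\ge3$ this is the decomposition matrix of a block of weight one \cite[Section 6]{Jam90}. For $n=2$ the $D_i$ are the one-dimensional modules $S^{\la_0}$ and $S^{\la_2}$, as one sees from the eigenvalues of $L_1,L_2$.

Suppose that a lift exists. Extend scalars to the completed local ring $\CO$ at $\mathfrak p$, which is regular of dimension two, with maximal ideal $\mathfrak m$. Choose orthogonal primitive idempotents $e_1,e_2\in\widetilde\bH$ corresponding to $D_1,D_2$. The $\CO$-modules $e_i\widetilde\bH e_j$ are free. Over $\CO_{(\hbar)}$ the algebra $\widetilde K$ splits into factors indexed by $\CP$, so the ranks of the corresponding summands of $e_i\widetilde\bH e_j$ can be computed modulo $\hbar$.

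It follows that $e_1\widetilde\bH e_2=\CO a$ and $e_2\widetilde\bH e_1=\CO b$ have rank one and belong to $\la_1$. Likewise $e_i\widetilde\bH e_i$ is a subalgebra of rank two of $\CO\times\CO$, with factors $\la_{i-1}$ and $\la_i$. Computing $aba$ in two ways gives $ab=(0,\pi)$ and $ba=(\pi,0)$ with the same $\pi\in\CO$. We have $\pi\in\mathfrak m$, since $D_1\not\simeq D_2$.

Modulo $\mathfrak m$ the algebra is symmetric by (H1), so $ab$ and $ba$ remain nonzero there. Hence $\{e_1,ab\}$ and $\{e_2,ba\}$ are bases of $e_1\widetilde\bH e_1$ and $e_2\widetilde\bH e_2$. Every $z\in\widetilde K$ therefore satisfies
\[
z(\la_0)\equiv z(\la_1)\equiv z(\la_2)\pmod\pi .
\]
Take $z=[\CV]$. For $n\ge3$ the two differences are $Q_1(q_1^{n-1}-q_2)$ and $Q_1(q_1^{n-2}-q_2^2)$. For $n=2$ they are $q_1Q_1-Q_2$ and $Q_1-q_2Q_2$. In both cases they are independent in $\mathfrak m/\mathfrak m^2$, so they generate $\mathfrak m$. Then $\mathfrak m=(\pi)$, which is impossible in dimension two.
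\end{proof}

\end{document}
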